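\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sg}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\Pg}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\gr}{\mathrm{graph}(f)}
\newcommand{\res}{\upharpoonright}
\newcommand{\basis}{\mathfrak{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\begin{document}

\title[Sigma-continuity]{Sigma-continuity with witnesses of any Borel class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Solecki's basis theorem from closed witnesses to witnesses of any Borel class, and from continuity to $\Sg{\alpha}$-measurability, and we determine the minimal bases. In particular, for every countable $\xi \ge 2$, the Borel functions which are not $\sigma$-continuous with $\Pg{\xi}$ witnesses have a seventeen-element basis under topological embeddability, and no smaller one.
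\end{abstract}

\maketitle

\section*{Introduction}

All ordinals below are countable. The domains and targets of the functions we compare are separable and metrizable, and such a space is \emph{analytic} if it is empty or a continuous image of $\N^\N$. We write $\Pg{<\kappa}$ for $\bigcup_{1 \le \zeta < \kappa} \Pg{\zeta}$.

For $\alpha \ge 1$, a function is \emph{$\alpha$-measurable} if it pulls open sets back to $\Sg{\alpha}$ sets. It is \emph{$0$-measurable} if it is constant. It is \emph{$\sigma$-$\alpha$-measurable} if it is $\alpha$-measurable on each member of some countable cover of its domain, and we add \emph{with $\Gamma$ witnesses} if the cover can be taken from $\Gamma$. When $\alpha = 1$, we speak of \emph{$\sigma$-continuity}. For $\kappa \ge 2$, having $\Sg{\kappa}$, $\mathbf{\Delta}^0_\kappa$, or $\Pg{<\kappa}$ witnesses amounts to the same thing. Thus $\Pg{\xi}$ witnesses correspond to $\kappa = \xi + 1$.

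A function $f \colon X \to Y$ \emph{embeds} into $f' \colon X' \to Y'$ if there are topological embeddings $\phi \colon X \to X'$ and $\psi \colon f(X) \to f'(X')$ such that $f' \circ \phi = \psi \circ f$. A \emph{basis} for a family of functions is a subfamily such that every member of the family has some member of the subfamily embedded in it. Our families always consist of Borel functions on analytic spaces.

Sharpening a theorem of Jayne--Rogers \cite{JR}, Solecki \cite[Theorem 3.1]{Sol} found a two-element basis for the Baire-class one functions which are not $\sigma$-continuous with closed witnesses. Carroy--Miller \cite{CM1} split this result into two dichotomies, according to whether the fibers are $F_\sigma$. In \cite{CM2}, they obtained finite bases, even under a finer notion of embeddability, for all Borel functions which are not $\sigma$-continuous with closed witnesses, and for those which are not Baire class one. When the witnesses are unrestricted, there is a one-element basis for the failure of $\sigma$-continuity, by work of Solecki, Zapletal, and Pawlikowski--Sabok (see \cite{PS}). The question of extending the results on closed witnesses to higher levels is recorded in \cite{CMS}. Work on it has centered on the Jayne--Rogers theorem, whose generalization was proved for Baire class two in \cite{DKSZ} and announced in general by Day--Marks (see \cite{DGHT}). Marks--Montalb\'an have also characterized $\sigma$-$\alpha$-measurability using a coarser reducibility (see \cite[\S 4]{Lutz}). Here we obtain a minimal finite basis at every higher level. We do not consider the finer embeddability of \cite{CM2}.

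In \S\ref{canonical}, we associate with all $\kappa \ge 3$ and $1 \le \alpha \le \kappa$ a finite list $\basis(\alpha, \kappa)$ of Borel functions on $2^\N$, and show that none of them embeds into another. In \S\ref{filters}, we study closure operators on countably complete filters, which take the place of the $\mathbb{G}_0$-style dichotomies of \cite{CM1}. In \S\ref{embeddings}, we use them to prove our main result.

\begin{introtheorem} \label{main}
Suppose that $\kappa \ge 3$, $1 \le \alpha \le \kappa$, $X$ is analytic, and $f \colon X \to Y$ is Borel. Then exactly one of the following holds:
\begin{enumerate}
\item The function $f$ is $\sigma$-$\alpha$-measurable with $\Sg{\kappa}$ witnesses.
\item Some member of $\basis(\alpha, \kappa)$ embeds into $f$.
\end{enumerate}
Moreover, no basis for the functions failing (1) is smaller than $\basis(\alpha, \kappa)$.
\end{introtheorem}

If $\alpha > \kappa$, then (1) is the same as for $\kappa = \alpha$. The cases $\alpha \le \kappa \le 2$ are covered by \cite{CM2} and \cite[\S 6]{CPV}. So there is a finite basis for all $\alpha, \kappa \ge 1$.

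The first dichotomy of \cite{CM1} also persists. It now involves the finitely many functions $g_{0, \beta}$ defined in \S\ref{canonical}.

\begin{introtheorem} \label{fibers}
Suppose that $\kappa \ge 3$, $X$ is analytic, and $f \colon X \to Y$ is $\kappa$-measurable. Then exactly one of the following holds:
\begin{enumerate}
\item Every fiber of $f$ is $\Sg{\kappa}$.
\item Some $g_{0, \beta}$ embeds into $f$.
\end{enumerate}
\end{introtheorem}

Inspecting $\basis(1, \kappa)$, we find that its size hardly depends on $\kappa$.

\begin{introtheorem} \label{numbers}
Suppose that $\kappa \ge 3$. The least size of a basis for the Borel functions which are not $\sigma$-continuous with $\Sg{\kappa}$ witnesses is $17$ if $\kappa$ is a successor, and $13$ if $\kappa$ is a limit. It is $5$ for the $\kappa$-measurable functions among them, and $3$ for the $\kappa$-measurable ones with $\Sg{\kappa}$ fibers.
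\end{introtheorem}

Similarly, for $\Pg{n}$ witnesses with $2 \le n < \omega$, the least size is $4(\alpha+1)^2 + 1$ if $\alpha < n$, it is $4n(n+1)$ if $\alpha = n$, and it is $3n(n+1)$ if $\alpha = n + 1$.

An appendix contains the representation of Borel sets on which the list is built. It is a variant of the representation theorem of Debs--Saint Raymond \cite{DSR} and of Montalb\'an's true stages \cite{Mon}, which descend from Ash's work \cite{Ash}. Our closure operators are boldface counterparts of the closures in Louveau's topologies \cite{Lou}. See \cite{DGHT, GLTZ} for other uses of such tools. The idea of separating images through the finite additivity of closure appears, at the first level, in the work of Pawlikowski--Sabok. We prove all the versions that we need.

\section{Canonical functions} \label{canonical}

Fix $\kappa \ge 3$. Let $\xi$ be the predecessor of $\kappa$ if there is one, and $\kappa$ otherwise. Put $Z = 2^\N$.

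Consider sets $S_0, \dots, S_n \subseteq Z$ with \emph{ranks} $\rho_0, \dots, \rho_n < \xi$. An \emph{$n$-atom} is an atom of the algebra they generate, and a \emph{$\zeta$-class} is an atom of the algebra generated by those of rank less than $\zeta$. Given distinct $n$-atoms $a$ and $b$, take the lexicographically least $(\rho_k, k)$ such that $S_k$ contains just one of them. We say that $S_k$ \emph{decides} between $a$ and $b$, put $\delta(a, b) = \rho_k$, and write $a < b$ if $a \subseteq S_k$. This is a lexicographic order, so $\delta(a, c) = \min \{\delta(a, b), \delta(b, c)\}$ whenever $a < b < c$. An $n$-atom is \emph{leading} if it is least in its $1$-class.

Given an infinite sequence $(S_k, \rho_k)_{k \in \N}$ and $\eta \le \xi$, let $j_\eta(z) \in 2^\N$ be the characteristic function of $\{k \mid \rho_k < \eta \text{ and } z \in S_k\}$, and let $\tau_\eta$ be the topology on $Z$ induced by $j_\eta$. A \emph{scheme} is such a sequence with $S_0 = Z$, together with a set $I \subseteq \N \setminus \{0\}$, satisfying the following:
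\begin{enumerate}
\item[(S1)] $\tau_1$ is the usual topology, and $S_k$ is $\tau_{\rho_k}$-closed if $\rho_k > 0$.
\item[(S2)] Each point is in a leading $n$-atom for infinitely many $n$.
\item[(S3)] If $k \in I$, then $S_k$ is a leading $k$-atom.
\end{enumerate}
By (S1) and induction, $j_\eta$ is $\eta$-measurable, and $\tau_\eta$ is Polish for $\eta \ge 1$ (see \cite[13.2 and 13.3]{Kec}). We call $S_k$ \emph{marked} if $k \in I$, and put
\[
B_k = S_k \setminus \bigcup_{l \in I,\, l > k} S_l \quad (k \in I), \qquad B = \bigcup_{k \in I} B_k, \qquad A = Z \setminus B.
\]
So $A$ consists of the points lying in no marked set or in infinitely many. It is $G_\delta$ in $\tau_\xi$. The next fact is proved in the appendix.

\begin{proposition} \label{scheme}
There is a scheme with the following properties:
\begin{enumerate}
\item[(S4)] Each $B_k$ is $\Pg{<\kappa}$, and $A$ is not $\Sg{\kappa}$.
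\item[(S5)] If $\rho_k + 1 = \xi$, then $k \in I$.
\item[(S6)] If $\kappa = \xi$, then the marked sets are pairwise disjoint, and each is contained in or disjoint from every $S_l$ of greater rank.
\end{enumerate}
\end{proposition}

Fix such a scheme, and note that $I$ is infinite by (S4).

Write $\xi = \omega^{e_1} + \dots + \omega^{e_m}$ with $e_1 \ge \dots \ge e_m$. The \emph{critical} ordinals are $0$, $1$, and the partial sums $\omega^{e_1} + \dots + \omega^{e_i}$ for $1 \le i \le m$. They have two elementary properties:
\begin{enumerate}
\item[(C1)] The interval $[\gamma, \gamma')$ between consecutive critical ordinals is isomorphic to each of its non-empty final segments.
\item[(C2)] If $\eta$ is critical, $1 \le \zeta < \eta$, and $\eta + \iota = \xi$, then $\zeta + \iota < \xi$.
\end{enumerate}
For each critical limit ordinal $\lambda > 0$, fix a strictly increasing sequence $\beta^\lambda = (\beta^\lambda_k)_{k \in I}$, cofinal in $\lambda$, such that $\beta^\lambda_k$ exceeds every critical ordinal below $\lambda$ and every $\rho_l < \lambda$ with $l \le k$. A \emph{profile} is a sequence $\beta = (\beta_k)_{k \in I}$ which is either one of these or constant with a critical value. There are only finitely many profiles.

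Given a profile $\beta$, define functions on $B$ by
\[
w_\beta(z) = (k, j_{\beta_k}(z)) \text{ for } z \in B_k, \qquad
v_\beta(z) = \big(1_{S_k}(z),\, 1_{S_k}(z) \cdot j_{\beta_k}(z)\big)_{k \in I}.
\]
Fix points $z^k \in S_k$ for $k \in I$, and let $\infty$ be the point added in the one-point compactification of $I \times 2^\N$. For critical $\eta$, put
\[
g_{\eta, \beta}(z) =
\begin{cases}
(j_\eta(z), \infty) & \text{if } z \in A, \\
(j_\eta(z^k), w_\beta(z)) & \text{if } z \in B_k.
\end{cases}
\]
Points of a marked set $S_k$ agree on $S_0, \dots, S_k$. It follows that $g = g_{\eta, \beta}$ is $\kappa$-measurable, and that:
\begin{enumerate}
\item[(G1)] For $z \in A$, we have $g(z_i) \to g(z)$ iff $z_i \to z$ in $\tau_\eta$ and each $B_k$ contains $z_i$ for only finitely many $i$.
\item[(G2)] For $z \in B_k$, we have $g(z_i) \to g(z)$ iff $z_i \to z$ in $\tau_{\beta_k}$ and $z_i \in B_k$ for all large $i$.
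\end{enumerate}

We write $h \approx h'$ if $h$ and $h'$ induce the same topology on their common domain, that is, if $h(z_i) \to h(z) \iff h'(z_i) \to h'(z)$. A function $h$ on $Z$ embeds into $f$ exactly when $h \approx f \circ \phi$ for some continuous injection $\phi$.

Call the constant profile $\xi$ \emph{redundant} if $\xi$ is a successor or $\kappa = \xi$. By (S5) and (S6), replacing it with the constant $\xi - 1$ or with $\beta^\xi$, respectively, does not change $g_{\eta, \beta}$, $v_\beta$, or $w_\beta$ up to $\approx$. Note also that $v_\beta \approx w_\beta$ if $\kappa = \xi$.

We can now define $\basis(\alpha, \kappa)$. Let $\eta$ range over the critical ordinals which are at most $\alpha$, and $\beta$ over the non-redundant profiles whose values are at most $\alpha$. Let $\sqcup$ denote the union of two functions, mapping into the topological sum of their targets. The list consists of:
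\begin{enumerate}
\item[(a)] $P_\alpha$, if $\alpha < \xi$. This is the function $j_{\alpha+1}$ of the scheme that Proposition \ref{scheme} gives for $\alpha + 2$ in place of $\kappa$.
\item[(b)] $g_{\eta, \beta}$, if $\alpha < \kappa$.
\item[(c)] $(j_\eta \res A) \sqcup w_\beta$.
\item[(d)] $(j_\eta \res A) \sqcup v_\beta$, if $\xi < \kappa$.
\item[(e)] $(j_\eta \res A) \sqcup (j_\gamma \res B)$, if $\beta$ is constant with value $\gamma < \xi$.
\end{enumerate}
Each function in (b)--(e) induces $\tau_\eta$ on $A$ and $\tau_{\beta_k}$ on $B_k$, so it is $\alpha$-measurable on these sets. In the topology it induces on $Z$, the set $A$ is closed, and in cases (c)--(e) it is also open.

\begin{lemma} \label{collapse}
Suppose that $D \subseteq W \subseteq Z$, $\psi \colon W \to Z$ is a continuous injection, $\zeta < \eta \le \xi$, and $j_\eta \circ \psi$ is $\zeta$-measurable on $D$. Then it is $\zeta$-measurable on a set $H \supseteq D$ which is $\Pg{\zeta+1}$ in $W$. If $\eta$ is critical, then $H \cap \psi^{-1}(A)$ is $\Sg{\kappa}$ in $W$.
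\end{lemma}

\begin{proof}
If $\zeta = 0$, then $D$ has at most one point, and we take $H = D$. Otherwise we use Kuratowski's theorem that a $\zeta$-measurable function from a subset of $W$ to a Polish space has a $\zeta$-measurable extension to a $\Pg{\zeta+1}$ subset of $W$ \cite[\S 35.VI]{Kur}. Apply it to $\psi \colon D \to (Z, \tau_\eta)$, and let $H$ be the set where the extension agrees with $\psi$.

By (S1) and induction on $\iota$, the function $j_{\eta + \iota} \circ \psi$ is $(\zeta + \iota)$-measurable on $H$. Taking $\eta + \iota = \xi$, we see that $H \cap \psi^{-1}(A)$ is $\Pg{\zeta + \iota + 1}$. If $\eta$ is critical, then $\zeta + \iota + 1 < \kappa$ by (C2).
\end{proof}

\begin{proposition} \label{antichain}
No member of $\basis(\alpha, \kappa)$ is $\sigma$-$\alpha$-measurable with $\Sg{\kappa}$ witnesses, and no entry of the list embeds into another.
\end{proposition}

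\begin{proof}
Lemma \ref{collapse} and (S4), applied with $\alpha + 2$ in place of $\kappa$, show that $P_\alpha$ is not $\sigma$-$\alpha$-measurable. So it embeds into none of the other functions. None of them embeds into $P_\alpha$, since $A$ would then be $\Pg{\alpha+1}$, and $\alpha + 1 < \kappa$.

Let $h$ be one of the functions (b)--(e). In the topology induced by $h$, the set $A$ is closed, and it is open if $\alpha = \kappa$. So $A$ is relatively $\Sg{\kappa}$ in every set on which $h$ is $\alpha$-measurable. Together with (S4), this gives the first assertion.

Suppose now that $h \approx h' \circ \phi$, where $\phi$ is a continuous injection and $h'$ is among (b)--(e), with parameters $\eta'$ and $\beta'$. Put $A' = \phi^{-1}(A)$, $E = A \cap A'$, and $W = Z \setminus (A \mathbin{\triangle} A')$. As $h$ is $\alpha$-measurable on each $\phi^{-1}(B_l)$ and on $A'$, the set $A \setminus A'$ is $\Sg{\kappa}$, and $E = A' \cap O'$ for some $\Sg{\kappa}$ set $O'$. If $E = W \cap O$ for a $\Sg{\kappa}$ set $O$, then $A = (O \cap O') \cup (A \setminus A')$, contrary to (S4). Hence
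\begin{equation} \tag{$*$}
E \text{ is not } \Sg{\kappa} \text{ in } W.
\end{equation}
From here on we work in $W$, and put $\psi = \mathrm{id}_W$ and $\psi' = \phi \res W$. Then $h \circ \psi \approx h' \circ \psi'$ and $E = \psi^{-1}(A) = (\psi')^{-1}(A)$, so the two sides play symmetric roles. Put $E_k = \psi^{-1}(B_k)$ and $E'_l = (\psi')^{-1}(B_l)$. We show that any difference between the entries $h$ and $h'$ contradicts $(*)$.

If $\eta < \eta'$, then $j_{\eta'} \circ \psi'$ is $\eta$-measurable on $E$, and Lemma \ref{collapse} contradicts $(*)$ directly.

If $\beta \ne \beta'$, then by symmetry there are two cases. In the first, $\beta'$ has a constant value $\gamma$ exceeding every $\beta_k$. Lemma \ref{collapse} gives $\Pg{\beta_k + 1}$ sets $H_{k,l} \supseteq E_k \cap E'_l$ for which $E \cap H_{k,l}$ is $\Sg{\kappa}$. Their union $O$ is $\Sg{\gamma+1}$ if $\gamma < \xi$. If $\gamma = \xi$, then $\xi$ is a limit below $\kappa$ by non-redundancy, and $O$ is $\Sg{\xi}$. Either way, $E = (W \setminus O) \cup \bigcup_{k,l} (E \cap H_{k,l})$ is $\Sg{\kappa}$.

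In the second case, $\beta' = \beta^\lambda$ and some $\zeta < \lambda$ bounds $\beta$. For each $m \in I$ with $\beta'_m > \zeta$, apply Lemma \ref{collapse} to the sets $E_k \cap E'_l$ with $l \ge m$. This yields a $\Sg{\zeta+2}$ set $H_m \supseteq \bigcup_{l \ge m} E'_l$ on which $j_{\beta'_m} \circ \psi'$ is $(\zeta+2)$-measurable. Then $j_\lambda \circ \psi'$ is $(\zeta+2)$-measurable on $\bigcap_m H_m$, so the lemma gives $H \supseteq \bigcap_m H_m$ for which $E \cap H$ is $\Sg{\kappa}$. Each $E \setminus H_m$ is also $\Sg{\kappa}$, being the complement of $H_m \cup \bigcup_{l < m} E'_l$. Hence so is $E$.

It remains to distinguish the four kinds. If $h$ is of kind (b) and $h'$ is not, then $E$ is the preimage of an open set under a $\kappa$-measurable function.

If $h$ is of kind (c) and $h'$ is of kind (d) or (e), then $h \circ \psi$ is $\zeta$-measurable on $W \setminus E$ for some $1 \le \zeta < \kappa$. So there are $\Sg{\zeta}$ sets $O_k$ with $O_k \setminus E = E_k$, and $E = (W \setminus \bigcup_k O_k) \cup \bigcup_k (O_k \setminus E_k)$ is $\Sg{\kappa}$.

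Finally, if $h$ is of kind (d) and $h'$ is of kind (e), then $\kappa = \xi + 1$. For some $1 \le \zeta < \xi$, there are $\Sg{\zeta}$ sets $O_k$, for $k \in I$, agreeing with $\psi^{-1}(S_k)$ off $E$. The set $O = \bigcup_k (O_k \mathbin{\triangle} \psi^{-1}(S_k))$ is a $\Sg{\xi}$ subset of $E$. A point outside $O$ is in $E$ iff it is in none or infinitely many of the $O_k$. So $E \setminus O$ is $\Pg{\xi}$, and again $E$ is $\Sg{\kappa}$.
\end{proof}

\section{Chains of filters} \label{filters}

Let $X$ be separable and metrizable, let $Y$ be a compact metric space, and let $x$ and $y$ be the coordinate projections of $\Omega = X \times Y$. Put $\Gamma_0 = \{\emptyset, \Omega\}$, and $\Gamma_\zeta = \{C \times Y \mid C \in \Pg{\zeta}(X)\}$ for $\zeta \ge 1$.

By a \emph{filter} we mean a filter on $\Omega$ closed under countable intersections. The improper filter is allowed, and is denoted by $0$. We write $p \le q$ if $p \supseteq q$, and identify each set with the filter it generates. Filters form a distributive lattice, in which $p \vee q = p \cap q$ and $p \wedge q$ is generated by $p \cup q$. If $p \ne 0$ and $p \le \bigcup_{n \in \N} E_n$, then $p \wedge E_n \ne 0$ for some $n$.

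Let $\cl_\zeta(p)$ be the filter generated by $p \cap \Gamma_\zeta$. This operator preserves $0$ and finite joins. Moreover, $p \le \cl_\eta(p) \le \cl_\zeta(p)$ for $\zeta \le \eta$, and $\cl_\zeta \circ \cl_\eta = \cl_{\min\{\zeta, \eta\}}$.

\begin{lemma} \label{key}
If $\zeta < \eta$ and $d$ is generated by sets in $\Gamma_\zeta$, then $\cl_\eta(p) \wedge d \le \cl_\eta(p \wedge d)$.
\end{lemma}

\begin{proof}
Suppose that $C \in \Gamma_\eta$ contains $S \cap D$, where $S \in p$ and $D \in d \cap \Gamma_\zeta$. Then $C \cup (\Omega \setminus D)$ is in $p \cap \Gamma_\eta$, and its intersection with $D$ lies in $C$.
\end{proof}

Let $h$ map $\Omega$ to a compact metric space $M$. The \emph{$h$-support} $h[p]$ of $p$ is the least closed set $F \subseteq M$ with $h^{-1}(F) \in p$. We say that $h$ is \emph{$\zeta$-measurable on $p$} if the preimage of each closed set agrees with a member of $\Gamma_\zeta$ on a set in $p$. By countable completeness, a single set in $p$ then works for all closed sets. Applying the definition to the closed set $h[p]$, we obtain:
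\begin{enumerate}
\item[($\dagger$)] If $h$ is $\zeta$-measurable on $K$, $p, q \le K$, and $q \le \cl_\zeta(p)$, then $h[q] \subseteq h[p]$.
\end{enumerate}

We say that $h$ is \emph{nowhere $\zeta$-measurable on $p$} if it is $\zeta$-measurable on no non-zero $q \le p$. It has \emph{type} $t \le \xi$ on $p$ if it is nowhere $\zeta$-measurable on $p$ for all $\zeta < t$, and either $t = \xi$ or it is $t$-measurable on $p$. Types pass to smaller filters, and below each non-zero filter there is a non-zero filter on which $h$ has a type.

\begin{lemma} \label{criterion}
Suppose that each closed set $F \subseteq M$ is assigned a filter $d(F)$ generated by sets in $\Gamma_\zeta$, so that $p \le d(F) \vee d(G)$ whenever $F \cup G = M$, and $p \wedge h^{-1}(F) \wedge d(G) = 0$ whenever $F \cap G = \emptyset$. Then $h$ is $\zeta$-measurable on $p$.
\end{lemma}

\begin{proof}
Given a non-empty closed set $G$, let $G_n$ and $F_n$ consist of the points whose distance from $G$ is at most and at least $2^{-n}$, respectively. As $p \wedge h^{-1}(G) \wedge d(F_{n+1}) = 0$, we have $p \wedge h^{-1}(G) \le d(G_{n+1})$. There is also $C_n \in d(G_{n+1}) \cap \Gamma_\zeta$ with $p \wedge h^{-1}(F_n) \wedge C_n = 0$. So $\bigcap_n C_n$ agrees with $h^{-1}(G)$ on a set in $p$.
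\end{proof}

A \emph{chain} is a sequence $p_0, \dots, p_m$ of non-zero filters, with \emph{levels} $\ell_0, \dots, \ell_{m-1}$, such that $p_i \le \cl_{\ell_i}(p_{i+1})$ for $i < m$. The level between two entries $p_i$ and $p_j$, where $i < j$, is $\ell = \min_{i \le k < j} \ell_k$. Note that $p_i \le \cl_\ell(p_j)$. A \emph{refinement} is a chain with the same levels and entries $p_i' \le p_i$. The entry $p_i$ is \emph{free} if $i = 0$ or $\ell_{i-1} = 0$. Replacing a free entry with any smaller non-zero filter gives a refinement.

\begin{proposition} \label{chains}
Each of the following can be arranged by refining a given chain:
\begin{enumerate}
\item For given $h$ and $\epsilon > 0$, all $h$-supports have diameter less than $\epsilon$.
\item For given $\zeta$, we have $p_i \le \cl_\zeta(p_j)$ and $p_j \le \cl_\zeta(p_i)$ whenever the level between $p_i$ and $p_j$ exceeds $\zeta$.
\item For a given free entry $p_i$ and another entry $p_j$, we have $h[p_i] \cap h[p_j] = \emptyset$, provided that $h$ is nowhere $\zeta$-measurable on $p_i$, where $\zeta$ is the level between them.
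\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j$. For $E \subseteq \Omega$, put $p^E_j = p_j \wedge E$, and $p^E_k = p_k \wedge \cl_{\ell_k}(p^E_{k+1})$ for $k < j$. Then $p^\Omega_k = p_k$ and $p^{E \cup E'}_k = p^E_k \vee p^{E'}_k$. If $p^E_0 \ne 0$, then $p^E_0, \dots, p^E_j, p_{j+1}, \dots, p_m$ is a refinement. So for any finite cover of $\Omega$, there is a refinement whose $j$th entry lies below a member of the cover. As $M$ is compact, doing this for each $j$ gives (1).

For (2), cut the chain into blocks at the levels which are at most $\zeta$. In a block with first entry $p_i$, replace each $p_k$ with $p'_k = p_k \wedge \cl_\zeta(p_i)$. By Lemma \ref{key}, the inequalities within the block survive. As $p_i' = p_i$, the new entries are non-zero and the inequalities between blocks survive. For $k$ and $l$ in the block, $p'_k \le \cl_\zeta(p'_i) \le \cl_\zeta(p'_l)$.

For (3), we can assume that $i = 0$, since the segments between levels equal to zero can be permuted. Let $l < j$ be least with $\ell_l = \zeta$, and put $d(G) = \cl_\zeta(p^{h^{-1}(G)}_{l+1})$. If $F \cup G = M$, then $p_0 \le \cl_\zeta(p_{l+1}) = d(F) \vee d(G)$. So Lemma \ref{criterion} yields disjoint closed sets $F$ and $G$ with $p_0 \wedge h^{-1}(F) \wedge d(G) \ne 0$. By Lemma \ref{key} and downward induction, $p_k \wedge d(G) \le p^{h^{-1}(G)}_k$ for all $k \le l$. We can therefore take the refinement associated with $h^{-1}(G)$, and meet its first entry with $h^{-1}(F)$.
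\end{proof}

A pair $(q, p)$ of filters is a \emph{$\zeta$-pair} if $0 \ne q \le \cl_\zeta(p)$, and a \emph{jump} if $y[q] \cap y[p] = \emptyset$. In the absence of jumps, types pass to closures.

\begin{lemma} \label{nojumps}
Suppose that $\zeta \le \xi$, $r \le \cl_\zeta(K)$, and no $\zeta$-pair $(q, p)$ with $q \le r$ and $p \le K$ is a jump. Then $y$ is $\zeta$-measurable on $r$. If $y$ has type $t < \zeta$ on $K$, then it has type $t$ on $K \vee r$.
\end{lemma}

\begin{proof}
For disjoint closed sets $F, G \subseteq Y$, the hypothesis gives
\[
r \wedge y^{-1}(F) \wedge \cl_\zeta(K \wedge y^{-1}(G)) = 0.
\]
So the first assertion follows from Lemma \ref{criterion}. For the second, fix $C_G \in \Gamma_t$ agreeing with $y^{-1}(G)$ on a set in $K$. Lemma \ref{key} gives $r \wedge C_G \le \cl_\zeta(K \wedge y^{-1}(G))$. As $K \vee r \le \cl_\zeta(K)$, Lemma \ref{criterion} applies with $d(G) = C_G$, and shows that $y$ is $t$-measurable on $K \vee r$. Choose the sets $C_G$ anew so that they witness this.

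Suppose that sets $D_G \in \Gamma_s$ witness that $y$ is $s$-measurable on a non-zero $q \le K \vee r$, where $s < t$. By Lemma \ref{key}, the filter $p = K \wedge \cl_t(q)$ is non-zero. It contains the sets $C_G \cup (\Omega \setminus D_G)$, as well as the sets $D_F \cup D_G$ for $F \cup G = Y$, since these are in $q \cap \Gamma_t$. By Lemma \ref{criterion} with $d(G) = D_G$, the map $y$ is $s$-measurable on $p$, a contradiction.
\end{proof}

\section{Embeddings} \label{embeddings}

Let $X$ be analytic and $f \colon X \to Y$ Borel. We can assume that $Y$ is a compact metric space, and we view $x$ as mapping into a metric compactification of $X$. Put $\tf = f \circ x$, so that $\tf = y$ on $\gr$.

A family $\calJ$ of pairs is \emph{dense below $K$} if for all non-zero $p \le K$, open $V \supseteq y[p]$, and $\zeta < \kappa$, it contains a $\zeta$-pair $(q, p')$ with $p' \le p$ and $y[q] \subseteq V$. Both dichotomies rest on the following construction. We do not require $K$ to concentrate on $\gr$ in it.

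\begin{proposition} \label{construction}
Suppose that $K \ne 0$, $K \wedge (\{x_0\} \times Y) = 0$ for all $x_0 \in X$, $r \le \gr$, and the pairs $(q, p)$ with $q \le r$ are dense below $K$. Then there are a continuous injection $\phi \colon Z \to X$, a critical ordinal $\eta$, and a profile $\beta$ such that:
\begin{enumerate}
\item $f(\phi(A)) \subseteq \tf[K]$ and $f(\phi(B)) \subseteq y[r]$.
\item On $A$, we have $f \circ \phi \approx j_\eta$.
\item On $B$, we have $f \circ \phi \approx w_\beta$, or $f \circ \phi \approx v_\beta$, or $f \circ \phi \approx j_\gamma$ where $\beta$ is constant with value $\gamma < \xi$.
\item If $f$ is $\sigma$-$\alpha$-measurable, then $\eta$ and all $\beta_k$ are at most $\alpha$.
\item If $K \le \gr$ and the jumps $(q, p)$ with $q \le r$ are dense below $K$, then $f \circ \phi \approx g_{\eta, \beta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
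\emph{Choice of parameters.} If the jumps with $q \le r$ are dense below $K$, we say that we are in the \emph{jump case}, and let $\calJ$ consist of these jumps. Otherwise, take $p$, $V$, and $\zeta_0$ witnessing the failure of density. Replace $K$ with $p$, and $r$ with $r \wedge y^{-1}(V')$, where $V' \subseteq V$ is a closed neighborhood of $y[p]$.

In both cases, shrink $K$ so that $y$ and $\tf$ have types $s$ and $t$ on it. Outside the jump case, increase $\zeta_0 < \kappa$ so that $\zeta_0 = \xi$ if $\xi < \kappa$, and $\zeta_0 > s$ if $s < \xi$. Then replace $r$ with $r \wedge \cl_{\zeta_0}(K)$, and let $\calJ$ consist of all pairs with $q \le r$. This family is still dense below $K$, and none of its $\zeta_0$-pairs with $p \le K$ is a jump. If moreover $s < \xi$, then $y$ has type $s$ on $K \vee r$ by Lemma \ref{nojumps}.

By the type of a pair $(q, p)$ we mean the type of $y$ on $q$. As $q$ can be shrunk, the pairs in $\calJ$ which have a type are dense. Let $\theta \le \xi + 1$ be least such that those of type less than $\theta$ are dense below some non-zero $K' \le K$, and replace $K$ with $K'$. Then for each $\gamma < \theta$, those with type in $[\gamma, \theta)$ are dense below $K$. Indeed, given $p$, $V$, and $\zeta$, take $p_1 \le p$, $V_1$, and $\zeta_1$ witnessing that those of type less than $\gamma$ are not dense below $p$, and apply density to $p_1$, $V \cap V_1$, and $\max\{\zeta, \zeta_1\}$.

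Let $\fl{u}$ be the greatest critical ordinal not exceeding $u$, and put $\eta = \fl{t}$. If $\theta$ is a critical limit ordinal, put $\beta = \beta^\theta$ and $t^* = 0$. Otherwise, put $t^* = \sup\{u \mid u < \theta\}$, and let $\beta$ be constant with value $\fl{t^*}$, which is less than $\theta$. If $f$ is $\sigma$-$\alpha$-measurable, then every type of $\tf$ on a non-zero filter is at most $\alpha$. This gives (4).

By (C1), there is a strictly increasing $e \colon [0, \xi] \to [0, \xi]$, mapping each interval $[\gamma, \gamma')$ between consecutive critical ordinals into itself, such that $e(\fl{u}) \ge u$ for $u \in \{s, t, t^*\}$. Note that $e(0) = 0$ and $e(\rho) < \xi$ for $\rho < \xi$. Say that $u$ \emph{fits} $\gamma$ if $u \le e(\gamma)$ and $e(\rho) < u$ for all $\rho < \gamma$. Then $s$ fits $\fl{s}$, and $t$ fits $\eta$.

\smallskip
\emph{The recursion.} At each stage $k \in I$, we will choose a filter $q^k \le r$ on which $y$ has a type fitting $\beta_k$. The \emph{label} of an $n$-atom $a$ is the greatest $k \le n$ in $I$ with $a \subseteq S_k$, if there is one. At the end of stage $n$, we will have a chain which lists, in the order of the $n$-atoms, the following entries:
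\begin{itemize}
\item For an atom $a$ without a label, one entry $p_a \le K$.
\item For an atom $a$ with label $k$, an entry $q_a \le q^k$. If $\xi < \kappa$, it is followed at level $\xi$ by a second entry $p_a \le K$.
\end{itemize}
The level between entries of distinct atoms $a$ and $b$ will be $e(\delta(a, b))$. In particular, the first entry of a leading atom is free.

As $\gr$ is analytic, there are a continuous surjection $\nu \colon \N^\N \to \gr$ and a function $\chi \colon \Omega \to \N^\N$ with $\nu \circ \chi = (x, \tf)$. To \emph{treat} a free entry $c$ of an atom $a$ at stage $n$, first shrink it so that the first $n$ coordinates of $\chi$ are constant on a set in $c$. Then use Proposition \ref{chains}(3) to arrange that $h[c] \cap h[c'] = \emptyset$ whenever $h \in \{x, y, \tf\}$, $c'$ is an entry of another atom $b$, and $h$ was nowhere $e(\delta(a, b))$-measurable on $c$.

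Start with $p_Z = K$. Stage $n$ consists of the following steps.

\emph{Step 1, if $n > 0$.} Apply Proposition \ref{chains}(2) with $\zeta = e(\rho_n)$, and give each $n$-atom copies of the entries of the $(n-1)$-atom containing it. To see that this is a chain, let $a' < b'$ be $n$-atoms contained in $(n-1)$-atoms $a$ and $b$. If an earlier set than $S_n$ decides between them, then $a < b$ and $\delta(a, b) = \delta(a', b')$. If $S_n$ decides, then $a = b$ or $\delta(a, b) > \rho_n$, and the required inequality is one that we have just arranged.

\emph{Step 2, if $n \in I$.} Put $a = S_n$. This atom has an entry $p_a$, by (S6) if $\kappa = \xi$. Delete $q_a$ if it is present. Then $p_a$ is free by (S3), and we treat it. Fix $\epsilon_n > 0$ less than $2^{-n}$, and less than a third of every positive distance between $y$-supports of entries that have appeared so far. Put $\zeta = \xi$ if $\xi < \kappa$. Otherwise, take $\zeta \in [2, \xi)$ above all levels of the chain.

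Choose a $\zeta$-pair $(q^n, p') \in \calJ$ such that $p' \le p_a$ and $y[q^n]$ lies in the $\epsilon_n$-neighborhood of $y[p_a]$. If $\beta$ is constant, take its type in $[\beta_n, \theta)$. If $\beta = \beta^\theta$, take its type $u$ in $[e(\beta_n), \theta)$, and redefine $e$ on $[\beta_n, \theta)$ to be the isomorphism onto $[u, \theta)$ given by (C1). The new $e$ is strictly increasing and preserves the same intervals. By the choice of $\beta^\theta$, it is unchanged at the critical ordinals, at $\rho_0, \dots, \rho_n$, and on $[0, \beta_k]$ for $k < n$. So the chain and all earlier instances of fitting are unaffected. In both cases, the type of the pair fits $\beta_n$.

Replace $p_a$ with the entries $q_a = q^n$ and $p_a = p'$, at level $\zeta$. In the jump case, refine the chain so that all $y$-supports have diameter less than the distance between $y[q^n]$ and $y[p']$. Finally, delete $p_a$ if $\kappa = \xi$.

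\emph{Step 3.} Treat the first entry of every leading atom. Then refine so that all $x$-, $y$-, and $\tf$-supports have diameter less than $2^{-n}$.

\smallskip
\emph{Passing to the limit.} At any moment, the \emph{current entry} of a point $z$ in an atom $a$ is $q_a$ if $z \in B_k$ and $q^k$ has been chosen, and $p_a$ otherwise. The current entries of $z$ decrease, except at the one moment when $q^k$ is chosen for $z \in B_k$. So for $h \in \{x, y, \tf\}$, their $h$-supports eventually decrease to a point $\hat h(z)$.

The current entry of $z$ is treated at infinitely many stages. This happens in Step 2 if $z$ is in infinitely many marked sets, and in Step 3 otherwise, by (S2). The initial segments of $\chi$ fixed in this way determine a point of $\N^\N$. By the continuity of $\nu$, the limits for $x$ and $\tf$ form a point of $\gr$. Thus $\phi = \hat x$ maps $Z$ into $X$, and the limit for $\tf$ is $f \circ \phi$. Moreover, $\hat y = f \circ \phi$ on $B$, and on all of $Z$ if $K \le \gr$. This gives (1).

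If $c$ is the current entry of $z$, then $\hat h(z) \in h[c]$, unless $z \in B_k$ and $q^k$ is yet to be chosen. In that case $\hat y(z)$ is within $\epsilon_k$ of $y[c]$, and we still have $\hat x(z) \in x[c]$ by $(\dagger)$, since $x$ is $1$-measurable on $\Omega$. The choice of the $\epsilon_k$ therefore yields:
\begin{enumerate}
\item[($\ddagger$)] If at some moment two entries have disjoint $h$-supports, then the sets of points for which they are current have $\hat h$-images at positive distance. For $h = \tf$, only points of $A$ are considered.
\end{enumerate}

Entries of atoms in the same $1$-class have intersecting $x$-supports by $(\dagger)$, so $\phi$ is continuous. Every entry lies below $\cl_2(K)$, which contains the complement of each $\{x_0\} \times Y$. So $x$ is nowhere $0$-measurable on any entry. As distinct points eventually lie in distinct $1$-classes, the treatments and $(\ddagger)$ show that $\phi$ is injective.

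\begin{lemma} \label{local}
Let $(h, \gamma, D)$ be $(\tf, \eta, A)$, $(y, \fl{s}, A)$, or $(y, \beta_k, B_k)$.
\begin{enumerate}
\item[(i)] If $z \in D$ and $\hat h(z_i) \to \hat h(z)$, where $z_i \in A$ in case $h = \tf$, then $z_i \to z$ in $\tau_\gamma$.
\item[(ii)] Suppose that atoms $a$ and $b$ lie in the same $\gamma$-class. In the first two cases, $h[p_a]$ meets $h[p_b]$ if both entries exist. In the third, $y[q_a]$ meets $y[q_b]$ if both atoms have label $k$.
\item[(iii)] On $D$, we have $\hat h \approx j_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The type of $h$ on $K$, or on $q^k$ in the third case, fits $\gamma$. For (i), suppose that $\rho_m < \gamma$, and consider a treatment of the current entry of $z$ after stage $m$. If $S_m$ separates an atom $b$ from the atom $a$ of $z$, then $\delta(a, b) < \gamma$. So the $h$-support of the treated entry becomes disjoint from those of the entries of $b$. By $(\ddagger)$, the set $S_m$ separates $z_i$ from $z$ for only finitely many $i$.

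For (ii), if $a \ne b$, then $e(\gamma) \le e(\delta(a, b)) < \xi$, so $(\dagger)$ applies. Part (iii) follows from (i), (ii), and the bound on diameters in Step 3.
\end{proof}

This gives (2). It remains to identify $\hat y$.

\smallskip
\emph{The jump case.} We claim that at the end of each stage, every $y[q_a]$ is disjoint from the $y$-supports of all entries other than the $q_b$ with the same label. Only Step 2 needs checking, so let $a = S_n$. After the treatment, $y[p_a]$ is disjoint from each $y[q_b]$ by induction, and from each $y[p_b]$ with $\delta(a, b) < \fl{s}$. By the choice of $\epsilon_n$, so is $y[q^n]$. After the refinement at the end of Step 2, each remaining $y[p_b]$ meets $y[p_a] \subseteq y[p']$ by Lemma \ref{local}(ii). It is therefore too small to meet $y[q^n]$. This proves the claim.

By $(\ddagger)$ at the end of stage $k$, the set $\hat y(B_k)$ is at positive distance from $\hat y(Z \setminus B_k)$. Together with Lemma \ref{local}, this shows that $\hat y$ satisfies (G2) and the forward direction of (G1), with $\fl{s}$ in place of $\eta$.

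For the other direction, suppose that $z_i \to z \in A$ in $\tau_{\fl{s}}$, and that each $B_k$ contains $z_i$ for only finitely many $i$. Fix $n$. For large $i$, the current entries of $z$ and $z_i$ at the end of stage $n$ are of the form $p_a$ and $p_b$, with $a$ and $b$ in the same $\fl{s}$-class. So $\hat y(z_i)$ is within $3 \cdot 2^{-n}$ of $\hat y(z)$. Hence $\hat y \approx g_{\fl{s}, \beta}$. Restricting to $B$ gives (3), with $w_\beta$. If $K \le \gr$, then $s = t$, and we obtain (5).

\smallskip
\emph{The remaining case, when $s < \xi$.} Here $y$ has type $s$ on $K \vee r$, so $\beta$ is constant with value $\gamma = \fl{s}$. By $(\dagger)$, any two entries of atoms in the same $\gamma$-class have intersecting $y$-supports. So $\hat y$ is $\tau_\gamma$-continuous, and $\hat y \approx j_\gamma$ by Lemma \ref{local}(i).

\smallskip
\emph{The remaining case, when $s = \xi$.} We show that $\hat y \approx v_\beta$ on $B$. Let $z \in B_k$ and $z_i \in B$. As $\beta$ is non-decreasing, $v_\beta(z_i) \to v_\beta(z)$ iff $z_i \to z$ in $\tau_{\beta_k}$ and $1_{S_l}(z_i) \to 1_{S_l}(z)$ for all $l \in I$.

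For $l \in I$, the entry treated in Step 2 of stage $l$ is current for all points of $S_l$. As $s = \xi$, its $y$-support becomes disjoint from all the others. So $\hat y(S_l)$ is at positive distance from $\hat y(Z \setminus S_l)$. Together with Lemma \ref{local}(i), this shows that $\hat y(z_i) \to \hat y(z)$ implies $v_\beta(z_i) \to v_\beta(z)$.

Conversely, suppose that $v_\beta(z_i) \to v_\beta(z)$, and fix $n \ge k$. For large $i$, the $n$-atoms $a \ni z$ and $b \ni z_i$ have label $k$ and lie in the same $\beta_k$-class. So $y[q_a]$ meets $y[q_b]$ at the end of stage $n$. If $p_b$ exists, then $\zeta_0 = \xi$ and $(q_b, p_b)$ is a $\xi$-pair, so it is not a jump, and $y[q_b]$ meets $y[p_b]$. Hence $\hat y(z_i)$ is within $4 \cdot 2^{-n}$ of $\hat y(z)$.
\end{proof}

The same recursion handles functions with no decomposition at all. For $\alpha = 1$, the following is a form of the dichotomy of \cite{Sol, PS}.

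\begin{proposition} \label{undecomposable}
If $\alpha \ge 1$ and $f$ is not $\sigma$-$\alpha$-measurable, then $P_\alpha$ embeds into $f$.
\end{proposition}

\begin{proof}
Take the scheme defining $P_\alpha$, so that $\xi = \alpha + 1$, and replace $I$ with $\emptyset$. Conditions (S1)--(S3) still hold, and now $A = Z$. Let $K$ be generated by $\gr$ and the complements of the sets $C \times Y$ for which $f \res C$ is $\alpha$-measurable. Then $K$ is non-zero, it contains the complement of each $\{x_0\} \times Y$, and $\tf$ has type $\xi$ on it. Run the above recursion with $e = \mathrm{id}$. Step 2 never occurs, so $r$ and $\calJ$ are not needed. We obtain a continuous injection $\phi$, and $f \circ \phi \approx j_\xi = P_\alpha$ by Lemma \ref{local}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (1) passes to functions embedding into $f$, so Proposition \ref{antichain} shows that (1) and (2) are incompatible. Suppose that (1) fails. By Proposition \ref{undecomposable}, we can assume that $\alpha \ge \xi$ or $f$ is $\sigma$-$\alpha$-measurable. So all types of $\tf$ on non-zero filters, and all parameters produced by Proposition \ref{construction}, are at most $\alpha$.

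Suppose first that $f$ is not $\kappa$-measurable. As open subsets of $Y$ are $F_\sigma$, there are disjoint closed sets $F, G \subseteq Y$ such that no $\Sg{\kappa}$ set contains $f^{-1}(F)$ and misses $f^{-1}(G)$. Put $r = \gr \cap (X \times G)$. Let $K$ be generated by $f^{-1}(F) \times Y$ and the complements of the sets $C \times V$ disjoint from $r$, where $C$ is $\Pg{<\kappa}$ and $V$ is open.

To see that $K \ne 0$, suppose that countably many such sets $C_n \times V_n$ cover $f^{-1}(F) \times Y$. By the compactness of $Y$, the set $f^{-1}(F)$ is then covered by the sets $\bigcap_{n \in N} C_n$, where $N$ is finite and $\bigcup_{n \in N} V_n = Y$. All of these miss $f^{-1}(G)$, a contradiction. Clearly $K \wedge (\{x_0\} \times Y) = 0$ for all $x_0 \in X$.

Given a non-zero $p \le K$, an open set $V \supseteq y[p]$, and $\zeta < \kappa$, take an open set $V' \supseteq y[p]$ whose closure lies in $V$. Then $q = r \wedge y^{-1}(V') \wedge \cl_\zeta(p)$ is non-zero, since otherwise $p$ would contain a set $C \times V'$ whose complement is in $K$. So Proposition \ref{construction} applies. As $f \circ \phi$ maps $A$ into $F$ and $B$ into $G$, a function of kind (c), (d), or (e) embeds into $f$.

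Suppose now that $f$ is $\kappa$-measurable, so that $\alpha < \kappa$. Put $r = \gr$. Let $K$ be generated by $r$ and the complements of the sets $C \times Y$ for which $C$ is $\Pg{<\kappa}$ and $f \res C$ is $\alpha$-measurable. Then $K \ne 0$, and singletons are among these sets $C$. By Proposition \ref{construction}(5), it is enough to show that the jumps with $q \le r$ are dense below $K$.

Let $p$, $V$, and $\zeta$ be given. As $f$ is $\kappa$-measurable, we can shrink $p$ so that $p \le C \times Y$, where $C$ is $\Pg{<\kappa}$ and $\overline{f(C)} \subseteq V$. Shrink it further so that $y$ has a type on it, which is at most $\alpha$. Increase $\zeta < \kappa$ so that $C$ is $\Pg{\zeta}$, and either $\zeta > \alpha$ or $\zeta = \alpha = \xi$. Put $r' = r \wedge \cl_\zeta(p)$, so that $y[r'] \subseteq V$. If no $\zeta$-pair $(q, p')$ with $q \le r'$ and $p' \le p$ is a jump, then $y$ is $\alpha$-measurable on $r'$ by Lemma \ref{nojumps}. But then $f$ is $\alpha$-measurable on a $\Pg{\zeta}$ set $D$ with $D \times Y \in p$, contrary to $0 \ne p \le K$. This establishes the dichotomy.

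Finally, consider any basis for the functions failing (1). For each $h \in \basis(\alpha, \kappa)$, some member $h^*$ of this basis embeds into $h$, and some $h' \in \basis(\alpha, \kappa)$ embeds into $h^*$. Proposition \ref{antichain} gives $h' = h$, and then shows that $h \mapsto h^*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}]
As $A$ is a fiber of $g_{0, \beta}$, the conditions are incompatible. Suppose that $f^{-1}(y_0)$ is not $\Sg{\kappa}$. Put $r = \gr$, and let $K \ne 0$ be generated by $f^{-1}(y_0) \times \{y_0\}$ and the complements of the sets $D \times Y$, where $D$ is a $\Pg{<\kappa}$ subset of $X$ contained in $f^{-1}(y_0)$.

Given $p$, $V$, and $\zeta$, shrink $p$ and increase $\zeta$ as above, so that $r' = r \wedge \cl_\zeta(p)$ satisfies $y[r'] \subseteq V$. By the definition of $K$, we have $r' \not\le X \times \{y_0\}$. So $q = r' \wedge y^{-1}(F)$ is non-zero for some closed set $F \not\ni y_0$, and $(q, p)$ is a jump. By Proposition \ref{construction}, some $g_{\eta, \beta}$ which is constant on $A$ embeds into $f$. Necessarily $\eta = 0$.
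\end{proof}

\begin{proof}[Proof of Theorem \ref{numbers}]
For $\alpha = 1$, there are two choices each of $\eta$ and $\beta$, namely $0$ and $1$. So each of the kinds (b)--(e) contributes four functions, except that (d) is absent when $\kappa$ is a limit. Adding $P_1$ gives $17$ and $13$. The $\kappa$-measurable members are $P_1$ and the four functions $g_{\eta, \beta}$. Among these, $P_1$, $g_{1,0}$, and $g_{1,1}$ are the ones with $\Sg{\kappa}$ fibers. Both properties are inherited under embeddability, so these sublists are bases for the corresponding families. They are of least size by the argument ending the proof of Theorem \ref{main}.
\end{proof}

\section*{Appendix: Leading atoms}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{lemma}{0}

\begin{proof}[Proof of Proposition \ref{scheme}]
Choose $\Sg{\xi}$ sets $U_m \subseteq Z$ as follows. If $\xi < \kappa$, require that $U_0 = Z$ and $\bigcap_m U_m$ is not $\Sg{\kappa}$. If $\kappa = \xi$, require that $Z \setminus U_0$ is not $\Sg{\kappa}$ and $U_m = \emptyset$ for $m > 0$. Unraveling their definitions, we obtain sets $C_i \subseteq Z$ and ordinals $\mu_i < \xi$, for $i \in \N$, such that:
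\begin{itemize}
\item The sets $C_i$ with $\mu_i = 0$ are exactly the clopen sets.
\item If $\mu_i > 0$, then $Z \setminus C_i$ is a union of sets $C_j$ with $\mu_j < \mu_i$.
\item Each $U_m$ is a union of sets $C_i$.
\end{itemize}

Start with $S_0 = Z$ and $\rho_0 = 0$, and append further sets in rounds. Write $[z]^n_\zeta$ for the $\zeta$-class of a point or atom $z$ at the start of round $n$. In round $n$, first perform (i) for each atom $a$ which is leading at the start of the round. Then perform (ii) for each such $a$ and each $i \le n$.
\begin{enumerate}
\item[(i)] Let $m$ be the number of marked sets containing $a$, counted by index. If some $C_i \subseteq U_m$ meets $a$, take the least such $i$, append $C_i \cap a$, and mark it. Its rank is the maximum of $1$, $\mu_i$, $\mu_0, \dots, \mu_n$, and all ranks used so far.
\item[(ii)] Append $C_i \cap [a]^n_{\mu_i + 1}$ with rank $\mu_i$. Skip this if $\mu_i + 1 = \xi$, or if $\kappa = \xi$ and $a$ lies in a marked set of rank less than $\mu_i$.
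\end{enumerate}
Each set of rank $\rho$ appended in round $n$ has the form $C_i \cap [a]^n_{\rho+1}$, where $\mu_i \le \rho$ and $a$ is leading. The sets of rank zero are clopen, and every clopen set is a union of them. So the sequence is infinite and $\tau_1$ is the usual topology.

When a set is marked, its rank is maximal, and the sets appended earlier in the round lie in other $1$-classes. This gives (S3). Condition (S5) is clear. If $\kappa = \xi$, then the marked sets are disjoint because $U_1 = \emptyset$. A set appended by (ii) whose rank exceeds that of a marked set $T$ comes from a later round than $T$. It lies in a class which is contained in or disjoint from $T$, and the first possibility is excluded by the rule for skipping. This gives (S6).

For $1 \le \zeta \le \xi$, say that $z$ is \emph{$\zeta$-leading} in round $n$ if $[z]^n_\zeta$ contains a leading atom at the start of that round.

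\begin{lemma} \label{escape}
Suppose that $S = C_i \cap [a]^n_{\zeta+1}$ is appended with rank $\zeta \ge 1$, $z \notin C_i$, and $z$ is $\zeta$-leading in infinitely many rounds. Then $[z]^m_\zeta \cap S = \emptyset$ for all large $m$.
\end{lemma}

\begin{proof}
Fix $j$ with $z \in C_j \subseteq Z \setminus C_i$ and $\mu_j < \zeta$, and a round $m \ge j$ in which $z$ is $\zeta$-leading. If $C_j \cap [z]^m_{\mu_j+1}$ is appended by (ii) in this round, then all later $\zeta$-classes of $z$ lie in $C_j$. Otherwise, as $\mu_j + 1 \le \zeta < \xi$, we have $\kappa = \xi$, and $[z]^m_\zeta$ lies in a marked set of rank less than $\zeta$. Since $z \notin S$, this marked set is disjoint from $S$ by (S6).
\end{proof}

\begin{lemma} \label{leading}
For $1 \le \zeta \le \xi$, every point $z$ is $\zeta$-leading in infinitely many rounds.
\end{lemma}

\begin{proof}
We use induction on $\zeta$, the case $\zeta = 1$ being trivial. Fix a round $n_0$.

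Suppose that $\zeta$ is a limit. Take $1 \le \gamma < \zeta$ above all ranks less than $\zeta$ used before round $n_0$. Then $[z]^n_\gamma = [z]^n_\zeta$ for $n = n_0$. In a round in which $z$ is not $\gamma$-leading, all new sets of rank at least $\gamma$ miss its $\gamma$-class. So the equality persists up to the first round $n \ge n_0$ in which $z$ is $\gamma$-leading, and $z$ is $\zeta$-leading in that round.

Now suppose that $\zeta = \gamma + 1$, and that $z$ is $\zeta$-leading in no round from $n_0$ on. Consider a round $m \ge n_0$ in which $z$ is $\gamma$-leading, and let $b \subseteq [z]^m_\gamma$ be the leading atom. The set $S$ deciding between $b$ and the atom of $z$ has rank $\gamma$, and contains $b$ but not $z$. Say that it was appended in round $n < m$, as $C_i \cap [a]^n_\zeta$. Since $b$ and $z$ agree on all earlier sets of rank at most $\gamma$, we have $z \in [a]^n_\zeta$. Hence $z \notin C_i$ and $n < n_0$. Only finitely many sets are appended before round $n_0$, so for large $m$ this contradicts Lemma \ref{escape}.
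\end{proof}

The case $\zeta = \xi$ is (S2). To finish the proof of (S1), suppose that $S = C_i \cap [a]^n_{\rho+1}$ has rank $\rho \ge 1$ and $z \notin S$. We need $m$ with $[z]^m_\rho \cap S = \emptyset$. Lemma \ref{escape} provides it if $z \notin C_i$, and $m = n$ works if $z \notin [a]^n_\rho$. Otherwise, $z \in [a]^n_\rho \setminus [a]^n_{\rho+1}$. As $a$ is leading, a set of rank $\rho$ decides that it precedes the atom of $z$ at the start of round $n$. For $m > n$, the same set decides that every atom in $S \cap [z]^m_\rho$ precedes that of $z$. So this intersection is empty in any round $m > n$ in which $z$ is $\xi$-leading.

It remains to check (S4). A point lying in more than $m$ marked sets is in $U_m$. Conversely, suppose that $z$ lies in exactly $m$ marked sets, and $z \in C_i \subseteq U_m$. In each sufficiently late round in which $z$ is $\xi$-leading, step (i) for its atom uses an index $i' \le i$. As $z$ receives no new mark, $z \notin C_{i'}$, so all its later atoms miss $C_{i'}$. Thus each $i' \le i$ is used in at most one of these rounds, contrary to Lemma \ref{leading}.

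It follows that $A = \bigcap_m U_m$ if $\xi < \kappa$, and $A = Z \setminus U_0$ if $\kappa = \xi$. So $A$ is not $\Sg{\kappa}$. In the first case, $B_k$ is $\tau_\xi$-closed and hence $\Pg{\xi}$. In the second, $B_k = S_k$ is $\Pg{\rho_k}$.
\end{proof}

\end{document}
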